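\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\FO}{FO}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}

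\title{First occurrence and cuspidality of theta liftings for loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Rallis constant term formula of D. Liu and Y. Zhu to cusp forms on $\Or(V)(\A[[t]])$, for an arbitrary quadratic space $V$, and we determine exactly when the theta lifting to a symplectic loop group is nonzero and when it is cuspidal. The lifting of a classical cusp form turns out to be cuspidal only if it is zero. The larger class of cusp forms gives nonzero cusp forms on symplectic loop groups of every rank, for every loop rotation parameter $|q|>1$.
\end{abstract}

\maketitle

\section{Introduction}

Automorphic forms on loop groups go back to H. Garland's work on arithmetic quotients and Eisenstein series \cite{G1, G2}. Theta functions entered the subject through the Weil representation of Y. Zhu \cite{Z, LZ1} and the Siegel-Weil formula of Garland and Zhu \cite{GZ1, GZ2}. Later D. Liu and Zhu \cite{LZ2} defined a theta lifting from orthogonal groups to symplectic loop groups and computed its constant terms, and Y. Chen and Zhu \cite{CZ} identified the analogous lifting for $(\GL_n,\GL_n)$ with an Eisenstein series. The purpose of this paper is to decide when the orthogonal-symplectic lifting is nonzero, and when it is cuspidal.

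We first recall the finite dimensional picture. Let $V$ be a nondegenerate quadratic space of dimension $m$ over a number field $F$ with adele ring $\A$, and let $f\neq 0$ be a cusp form on $G'=\Or(V)$. By S. Rallis \cite{R} there is an integer $n_0\leq m$, the first occurrence, such that the lifting of $f$ to $\widetilde{\Sp}_{2n}(\A)$ is zero for $n<n_0$, nonzero and cuspidal for $n=n_0$, and not cuspidal for $n>n_0$.

In the loop setting one lifts to the metaplectic loop group $\widetilde G(\A\la t\ra)$ of $G=\Sp_{2n}$, $n\geq 1$. The test functions $\phi$ lie in a space $\cS'_q$ which depends on a loop rotation parameter $q\in\A^\times$, $|q|>1$, and the lifting is
\begin{equation}\label{lift}
\theta^f_\phi(g)=\int_{G'(F[[t]])\backslash G'(\A[[t]])}\theta\big(\omega(h)\omega(g)\phi\big)f(h)\,dh.
\end{equation}
In \cite{LZ2} the function $f$ is a classical cusp form, pulled back by $h\mapsto h(0)$. The main result \cite[Theorem 4.1]{LZ2} identifies the constant terms of \eqref{lift} with the classical liftings of $f$ to $\widetilde{\Sp}_{2a}(\A)$, $0\leq a\leq n$. Hence \eqref{lift} is cuspidal for $n<n_0$ \cite[Corollary 4.2]{LZ2}. Whether it is then nonzero is not decided there. Nonzero cusp forms are obtained instead from a variant of \eqref{lift}, for anisotropic $V$ and large $|q|$, with a level depending on $q$.

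We allow $f$ to be a cusp form on $G'(\A[t]/t^k)$ for any $k$, in the sense of Section \ref{s3}. Let $f_N$ be its average over the kernel $N$ of $h\mapsto h(0)$. Let $\FO(f)$ be the least $p$ such that some translate of $f$ has a nonzero period over the stabilizer of $p$ vectors of $V[[t]]$ which are linearly independent modulo $t$. Thus $\FO(f)\leq m$ if $f\neq 0$, and we put $\FO(0)=\infty$. Our main results, Theorems \ref{first} and \ref{main}, state that for every $V$, $n$ and $q$:
\begin{itemize}
\item the constant terms of $\theta^f_\phi$ are the classical liftings of $f_N$;
\item an individual function $\theta^f_\phi$ is cuspidal if and only if $\theta^{f_N}_\phi$ is identically zero;
\item $\theta^f_\phi\neq 0$ for some $\phi\in\cS'_q$ if and only if $n\geq\FO(f)$, and $\FO(f)=n_0$ for classical $f$.
\end{itemize}
Therefore the lifting of $f$ is nonzero and cuspidal exactly when
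\[
\FO(f)\leq n<\FO(f_N).
\]
In particular the cuspidal liftings in \cite[Corollary 4.2]{LZ2} are all zero, and no choice of $n$ and $\phi$ makes \eqref{lift} a nonzero cusp form when $f$ is classical. On the other hand, every cusp form $f\neq0$ with $f_N=0$ gives nonzero cusp forms for all $n\geq\FO(f)$.

The paper is organized as follows. Section \ref{s2} recalls the Weil representation. In Section \ref{s3} we prove that the theta integrals converge. This needs a separate argument, because for isotropic $V$ the theta function grows faster than any polynomial (Remark \ref{sharp}). Section \ref{s4} determines the first occurrence, and Section \ref{s5} treats constant terms and cuspidality. In Section \ref{s6} we settle the same questions for the variant lifting of \cite{LZ2}. There we also construct cusp forms of level one for all $n\geq 1$ and all $q>1$, and compute $\FO(f)$ for a family with $f_N=0$.

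Several of our tools come from earlier work. The dual pairs over $F[t]/t^k$, the description of their orbits and the vanishing of negligible orbits are due to Garland and Zhu \cite{GZ1, GZ2}. The partial Fourier transform in Section \ref{s4} leads to a model of M. Kapranov \cite{K}, and was used for $\GL_n$ in \cite{CZ}. The lattice arguments in Section \ref{s5} are modeled on the lattice model of the $p$-adic theta correspondence \cite[Chapter 5]{MVW}, \cite{P}. Our cuspidality condition follows the one studied over function fields by A. Braverman, D. Kazhdan and A. Polishchuk \cite{BKP}. We do not prove an Eisenstein series identity as in \cite{CZ}, and we do not address whether the cusp forms obtained here are Hecke eigenforms.

\section{Weil representations and theta functionals}\label{s2}

Groups act on vectors from the right. Put $\cO=F[[t]]$ and fix a nontrivial character $\psi$ of $\A/F$. For an algebraic $F$-group $S$, let $S[[t]]$ be the pro-algebraic group with $A$-points $S(A[[t]])$. We write $[S]=S(F)\backslash S(\A)$. For pro-unipotent $S$ this space is compact, and we give it volume $1$. When all functions under consideration factor through reduction modulo some $t^k$, we pass to the finite dimensional quotient groups without comment.

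\subsection{The Weil representation}
Let $W$ be a symplectic space with symplectic basis $e_1^\pm,\ldots,e_n^\pm$, and let $W^\pm$ be the span of the $e_i^\pm$. Put $G=\Sp(W)$, $G'=\Or(V)$ and
\[
H=G'[[t]]=G'\ltimes N,\quad \WW=W\otimes V,\quad \YY=\WW[[t]],\quad \XX=t^{-1}\WW[t^{-1}]\cong\WW((t))/\YY.
\]
Let $\XX_k\subset\XX$ consist of the elements with a pole of order at most $k$. On $W((t))$ and $\WW((t))$ we have the $F((t))$-valued symplectic form $\la\,,\ra_t$ and its residue $\la\,,\ra$. The form on $V((t))$ is denoted by $(\,,)$. The ring $\A\la t\ra$ is the restricted product of the local Laurent series fields with respect to the series with integral coefficients, and $F\la t\ra=F((t))\cap\A\la t\ra$.

The Weil representation $\omega$ of the adelic metaplectic loop group of $\Sp(\WW)$ acts on functions on $\XX_\A$ which are Schwartz on each $\XX_{k,\A}$. See \cite[Sections 2--3]{LZ2} for the facts recalled here. It is convenient to extend such a function $\phi$ to $\WW_\A((t))$ by the rule
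\[
\phi(x+y)=\psi\big(\tfrac12\la x,y\ra\big)\phi(x),\qquad y\in\YY_\A.
\]
Then $s\in\Sp(\WW)(\A[[t]])$ and the Heisenberg translation by $w\in\WW_\A((t))$ act by
\[
\omega(s)\phi(x)=\phi(xs),\qquad \rho(w)\phi(x)=\psi\big(\tfrac12\la x,w\ra\big)\phi(x+w),
\]
so that $\rho(w)\omega(s)=\omega(s)\rho(ws)$ and $\rho(w)\rho(w')=\psi(\frac12\la w,w'\ra)\rho(w+w')$.

Call a pure tensor $\varphi$ on $\XX_\A$ \emph{basic} if the following hold.
\begin{itemize}
\item At almost every finite place it is the characteristic function of the integral points.
\item At each finite place it is bounded, supported on $t^{-1}\Lambda[t^{-1}]$ and invariant under translation by $t^{-1}\Lambda'[t^{-1}]$, for some lattices $\Lambda,\Lambda'$ in the completion of $\WW$.
\item At each infinite place it is the standard Gaussian times a polynomial in finitely many real coordinates.
\end{itemize}
The space $\cS'_q$ is spanned by the functions $\tau\cdot\omega(g)\varphi$, where $\varphi$ is basic, $g$ lies in the metaplectic loop group of $\Sp(\WW)$, and $\tau=qt+\cdots$ is an adelic reparametrization. Up to a phase, $\tau$ acts by a linear substitution which preserves each $\XX_{j,\A}$ and induces $q^j$ times a fixed matrix on $\XX_j/\XX_{j-1}\cong\WW$. The space $\cS'_q$ is stable under $\omega$. On it the theta functional
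\[
\theta(\phi)=\sum_{r\in\XX}\phi(r)
\]
converges absolutely and is invariant under $\Sp(\WW)(F\la t\ra)$ \cite[Theorem 3.1]{LZ1}. We write $\theta_k$ for the partial sum over $\XX_k$. Every point of $[H]$ has a representative with entries in $\A\la t\ra$, and its action commutes with that of $\widetilde G(\A\la t\ra)$. So \eqref{lift}, when convergent, is left invariant under $G(F\la t\ra)$.

The ``maximal compact'' subgroups preserve the span of the basic functions. At finite places this is shown in \cite[Section 3]{GZ2}. At infinite places it holds because they fix the Gaussian up to a scalar and normalize the Heisenberg Lie algebra of Laurent polynomials. By the Iwasawa decomposition, we may therefore take $g\in\Sp(\WW)(\A[[t]])$ in the definition of $\cS'_q$.

\subsection{Two general lemmas}
A tuple $v=(v_1,\ldots,v_p)$ in $V[[t]]$ is \emph{primitive} if its reduction $\bar v$ modulo $t$ is linearly independent. A submodule is primitive if it has a primitive basis. We need the following form of Witt's theorem (cf. \cite[Section 5]{GZ1}).

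\begin{lemma}\label{witt}
Let $v$ be a primitive tuple.

(i) Let $\kappa_i\geq1$, and let $(c_{ij})$ be a symmetric matrix over $\cO$ with $c_{ij}\equiv(v_i,v_j)\bmod t^{\min(\kappa_i,\kappa_j)}$. Then there are $v_i'\equiv v_i\bmod t^{\kappa_i}$ with Gram matrix $(c_{ij})$.

(ii) If $v'$ is primitive and has the same Gram matrix as $v$, then $v'=vh$ for some $h\in H(F)$. If $v'\equiv v\bmod t^j$, one can take $h\equiv1\bmod t^j$.

The same holds over extensions of $F$, and for $W$ with alternating matrices.
\end{lemma}

\begin{proof}
(i) Assume $\kappa_1\geq\kappa_2\geq\cdots$, and that $v'_1,\ldots,v'_{j-1}$ have been found. The equations $(v'_i,x)=c_{ij}$ for $i<j$ and $(x,x)=c_{jj}$ are solved modulo $t^{\kappa_j}$ by $x=v_j$. Their differentials there are independent modulo $t$, so Hensel's lemma gives $v_j'$.

(ii) By Witt's theorem over $F$ we may assume that $v'=v+t^jz$ with $j\geq1$. Then $(\bar v_i,\bar z_l)+(\bar z_i,\bar v_l)=0$, so $\bar v_i\mapsto\bar z_i$ extends to some $X\in\Lie G'$. Now $v\exp(t^jX)\equiv v'\bmod t^{j+1}$, and we iterate. The symplectic case is the same.
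\end{proof}

\begin{lemma}\label{period}
Let $S_1\subset S_2$ be unimodular algebraic $F$-groups with $S_2=S_1R$, where $R$ is normal and unipotent. Let $\Psi$ be continuous on $[S_2]$, with $\sup_{\nu\in R(\A)}|\Psi(\nu s)|$ integrable over $s\in[S_1]$. If $\int_{[S_1]}\Psi(s\nu)\,ds=0$ for all $\nu\in R(\A)$, then $\int_{[S_2]}\Psi=0$.
\end{lemma}

In particular the lemma applies to any subgroup $S_1$ of a unipotent group $S_2=R$.

\begin{proof}
Let $\mu_j$ be a F\o lner sequence of probability measures on the nilpotent group $R(\A)$. This group acts transitively from the right on the compact space $R(F)\backslash R(\A)s$, which therefore has a unique invariant probability measure. Hence $\int\Psi(s\nu)\,d\mu_j(\nu)\to\int_{[R]}\Psi(\nu s)\,d\nu$ for every $s$. Dominated convergence gives $\int_{[S_1]}\int_{[R]}\Psi(\nu s)\,d\nu\,ds=0$, and this integral is a positive multiple of $\int_{[S_2]}\Psi$.
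\end{proof}

\section{Absolute convergence of theta integrals}\label{s3}

Fix an adelic norm $\|\cdot\|\geq1$ on $\GL(\WW_\A)$ as in \cite[I.2.2]{MW}. For $h\in H(\A)$ put
\[
\sigma(h)=1+\inf_{\gamma\in G'(F)}\log\|\gamma h(0)\|.
\]
The letters $C$ and $c$ in estimates denote positive constants which may change from line to line.

\subsection{Growth of theta functions}
The proof of the following bound uses the Poisson summation argument of \cite{Z, LZ1}.

\begin{proposition}\label{growth}
For $\phi\in\cS'_q$ there is $C$ such that, for all $s\in\Sp(\WW)(\A[[t]])$,
\[
\sum_{r\in\XX}|\phi(rs)|\leq\exp\big(C(1+\log\|s(0)\|)^2\big).
\]
\end{proposition}

\begin{proof}
Write $x_j$ for the coefficient of $t^{-j}$ in $x$. By Section \ref{s2}, $|\phi(x)|$ is bounded by a finite linear combination of functions $\prod_{j\geq1}\Phi_0((x\kappa)_j)$. Here $\Phi_0$ is a Gaussian on $\WW_\infty$ times the characteristic function of a compact open subgroup at the finite places, with $\Phi_0(0)=1$. The map $\kappa$ is linear, preserves each $\XX_{j,\A}$, and induces $q^j\beta$ on $\XX_j/\XX_{j-1}$ for a fixed $\beta\in\GL(\WW_\A)$.

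Put $g=s(0)\beta$. Then $(rs\kappa)_j-q^jr_jg$ depends only on $r_{j+1},r_{j+2},\ldots$. Since $\widehat\Phi_0\geq0$, Poisson summation shows that $\sum_{w\in\WW}\Phi_0(y+q^jwg)$ is largest at $y=0$. Summing successively over $r_1,r_2,\ldots$ we get
\[
\sum_{r\in\XX}\prod_{j\geq 1}\Phi_0((rs\kappa)_j)\leq\prod_{j\geq1}\sum_{w\in\WW}\Phi_0(q^jwg).
\]
Modulo $F^\times$ and a compact set, $q^j$ is the real scalar $|q|^{j/[F:\mathbb Q]}$. Bounding the Gaussian by a large negative power of the Euclidean norm gives $\sum_{w\neq0}\Phi_0(q^jwg)\leq M|q|^{-j}$, where $M=C\|g\|^C\geq2$. Finally $\prod_j(1+M|q|^{-j})\leq\exp(C\log^2M)$, as one sees by splitting the product at $j=\log M/\log|q|$.
\end{proof}

\begin{remark}\label{sharp}
The square cannot be removed for isotropic $V$. Take $F=\mathbb Q$, $q>1$ real and $\phi=(qt)\cdot\varphi$, where $\varphi$ is the Gaussian times the characteristic function of the integral points. Let $h$ lie in a split torus of $G'(\mathbb R)$ and multiply an integral isotropic vector $v$ by $\varepsilon\to0$. The terms $r\in t^{-1}\mathbb Z[t^{-1}]e_1^+\otimes v$ alone give
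\[
\theta(\omega(h)\phi)\geq\prod_{j\geq1}\max\big(1,c/(\varepsilon q^j)\big)\geq\exp(c\log^2\varepsilon).
\]
Thus the polynomial bound stated in \cite[Section 3]{LZ2} does not hold in this case. The convergence of \eqref{lift} asserted there for classical cusp forms remains true, by Lemma \ref{decay}.
\end{remark}

\subsection{Cusp forms}
For a primitive isotropic submodule $I\subset V[[t]]$, let $N_I\subset H$ be the pro-unipotent group which acts trivially on $I$ and on $I^\perp/I$. For an isotropic subspace $J\subset V$ define $N_J\subset G'$ in the same way. By Lemma \ref{witt}, each $N_I$ is $H(F)$-conjugate to some $N_J[[t]]$.

A \emph{cusp form on $H$} is a continuous function $f$ on $[H]$, factoring through $G'(\A[t]/t^k)$ for some $k$, such that
\begin{itemize}
\item[(C1)] $f(h)e^{A\sigma(h)^2}$ is bounded for every $A>0$;
\item[(C2)] $\int_{[N_I]}f(\nu h)\,d\nu=0$ for all $h$ and all primitive isotropic $I\neq0$.
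\end{itemize}
Both conditions are automatic if $V$ is anisotropic. If $V$ is a hyperbolic plane, (C2) forces $f=0$, and we adopt the same convention for classical cusp forms. By Lemma \ref{period}, the average $f_N(h)=\int_{[N]}f(\nu h)\,d\nu$ of a cusp form is a cusp form.

By Proposition \ref{growth} and (C1), the integral \eqref{lift} and its constant terms converge absolutely, even with absolute values inside the theta series. The next lemma shows that our setting contains that of \cite{LZ2}. It expresses the known exponential decay of cusp forms (see \cite{GMP} and the references there), and we include a short proof.

\begin{lemma}\label{decay}
A classical ($K$-finite) cusp form $f$ on $G'(\A)$ satisfies {\rm(C1)}, hence is a cusp form on $H$.
\end{lemma}

\begin{proof}
Assume that $V$ is isotropic. The form $f\in L^2([G'])$ is finite under the Laplacian of $G'(F_\infty)$. By \cite{N}, $\|X_1\cdots X_jf\|_2\leq C^{j+1}j!$ for $X_i$ in a fixed basis of the Lie algebra. Sobolev's inequality then gives $|X_1\cdots X_jf(h)|\leq C^{j+1}j!\,\|h\|^C$.

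Let $h$ lie in a Siegel set, and let $\alpha(h)$ be the largest value of a simple root at its torus component, so that $\alpha(h)\geq c\|h\|^c$. Let $N_J$ be the unipotent radical of the corresponding maximal parabolic subgroup. The function $\nu\mapsto f(\nu h)$ lives on a fixed connected compact nilmanifold $\Gamma\backslash N_J(F_\infty)$. It has mean zero, and so do its right derivatives. A function of mean zero there is bounded by $C$ times the supremum of its first derivatives, and $\mathrm{Ad}(h^{-1})$ has norm at most $C/\alpha(h)$ on $\Lie N_J$. Iterating $j$ times gives
\[
|f(h)|\leq C\big(C/\alpha(h)\big)^jj!\,\|h\|^C.
\]
The choice $j=\lfloor\alpha(h)/(eC)\rfloor$ yields $|f(h)|\leq Ce^{-c\alpha(h)}$, which implies (C1).
\end{proof}

\subsection{Separation of orbits}
Let $S=G'\ltimes S_u\subset\Sp(\WW)[[t]]$, where $S_u$ is a pro-algebraic group of elements congruent to $1$ modulo $t$. Let $f$ be a continuous function on $[S]$ which factors modulo a power of $t$ and satisfies (C1). For $\Phi\in\cS(\XX_{k,\A})$ put
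\[
\mathcal I_k(\Phi)=\int_{[S]}\theta_k(\omega(s)\Phi)f(s)\,ds.
\]
Finite dimensional theta series have moderate growth, so $\mathcal I_k$ is a tempered measure. If $r\in\XX_k$ has unimodular stabilizer $S_r$ for the action on $\WW((t))/\YY$, define
\[
\mathcal P_rf(s)=\int_{[S_r]}\psi\big(\tfrac12\la r,rs'\ra\big)f(s's)\,ds'.
\]
Unfolding $\mathcal I_k(\Phi)$, with $\Phi\geq0$ and with $e^{-\sigma^2}$ in place of $f$, shows that $\int_{[S_r]}e^{-\sigma(s's)^2}ds'<\infty$ for some $s$. Since $\sigma(s's)-\sigma(s')$ is bounded for $s$ in a compact set, $\mathcal P_rf$ converges absolutely and locally uniformly.

\begin{lemma}\label{sep}
(i) The integral $\int_{[S]}\theta(\omega(s)\phi)f(s)\,ds$ vanishes for all $\phi\in\cS'_q$ if and only if $\mathcal I_k=0$ for all $k$.

(ii) If $\mathcal I_k=0$ and $rS(\A)\cap\XX_k=rS(F)$, then $\mathcal P_rf=0$. The same holds, without the character, for the theta series $\sum_x\Phi(xs)$ of any finite dimensional algebraic representation of $S$.
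\end{lemma}

\begin{proof}
(i) Sufficiency follows by dominated convergence. Conversely, let $\phi=(qt)\cdot\varphi$ with $\varphi$ basic. Fix a finite place, and lattices $\Lambda_l$ in the corresponding completion of $\WW$ which shrink to $0$. Let $\chi_l$ be the characteristic function of the set of $x$ such that $x_j\in\Lambda_l$ at that place for all $j>k$. Then $\chi_l\varphi$ is basic, and $\phi_l=(qt)\cdot(\chi_l\varphi)$ satisfies $|\phi_l|\leq|\phi|$ and agrees with $\phi$ on $\XX_{k,\A}$. For $r\in\XX\setminus\XX_k$, the leading coefficient of $rs$ is nonzero at every place, so $\phi_l(rs)\to0$. Hence $\mathcal I_k(\phi|_{\XX_{k,\A}})=0$ by dominated convergence. These restrictions span a dense subspace of $\cS(\XX_{k,\A})$.

(ii) The measure $\mathcal I_k$ also vanishes on bounded Borel functions $\Phi$ with compact support contained in $rS(\A)$. For such $\Phi$ only the orbit $rS(F)$ contributes, so
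\[
0=\mathcal I_k(\Phi)=\int_{S_r(\A)\backslash S(\A)}\Phi(rs)\,\mathcal P_rf(s)\,ds.
\]
Take $\Phi(rs)=\overline{\mathcal P_rf(s)}$ on a compact subset of $S_r(\A)\backslash S(\A)$, and $\Phi=0$ elsewhere.
\end{proof}

\section{First occurrence}\label{s4}

Let $v$ be a primitive tuple in $V[[t]]$, and let $H_v\subset H$ be its pointwise stabilizer. By Lemma \ref{witt}(ii), $H_v$ maps onto the stabilizer $G'_{\bar v}$. So it is an extension of a full orthogonal group by a pro-unipotent group. Every algebraic character of such a group has finite order, so the group is unimodular. For a cusp form $f$ on $H$ put
\[
\mathcal P_vf(h)=\int_{[H_v]}f(sh)\,ds,
\]
and let $\FO(f)$ be the least length $p\geq0$ of a primitive tuple $v$ with $\mathcal P_vf\neq0$. Taking $v$ to be a basis shows that $\FO(f)\leq m$ if $f\neq0$.

\begin{theorem}\label{first}
Let $f$ be a cusp form on $H$, and let $n\geq1$ and $|q|>1$. Then $\theta^f_\phi\neq0$ for some $\phi\in\cS'_q$ if and only if $n\geq\FO(f)$. If $f=f_N$, then $\FO(f)$ is the least $a$ for which the classical lifting of $f$ to $\widetilde{\Sp}_{2a}(\A)$ is nonzero.
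\end{theorem}

\begin{proof}
By Lemma \ref{sep}(i) with $S=H$, we must decide when all the $\mathcal I_k$ vanish. We change the polarization. For $\Phi\in\cS(\XX_{k,\A})$ and $x\in W^+\otimes t^{-k}V_\A[[t]]$ put
\[
\Phi^\sharp(x)=\int\Phi(x+z)\,\psi\big(\tfrac12\la z,x\ra\big)\,dz,
\]
where $z$ runs over the adelic points of $W^-\otimes(t^{-k}V[[t]]/V[[t]])$. The integrand is well defined on this quotient, and $(\omega(h)\Phi)^\sharp(x)=\Phi^\sharp(xh)$ for $h\in H(\A)$. If $x=x_-+x_+$ with $x_-\in\XX_\A$ and $x_+\in\YY_\A$, and if $z$ is taken in $\XX_\A$, the integrand equals $\Phi(x_-+z)\psi(\la z,x_+\ra)$. So $\Phi\mapsto\Phi^\sharp$ is a partial Fourier transform. It is an isomorphism onto the Schwartz space of the adelic points of
\[
W^+\otimes(t^{-k}V[[t]]/t^kV[[t]])\cong V_{2k}^n,\qquad V_{2k}:=V[[t]]/t^{2k}V[[t]].
\]
Poisson summation gives
\begin{equation}\label{schr}
\mathcal I_k(\Phi)=\int_{[H]}\sum_{x\in V_{2k}^n}\Phi^\sharp(xh)f(h)\,dh.
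\end{equation}

Suppose that $n<\FO(f)$. For $x\in V_{2k}^n$, the submodule generated by $x_1,\ldots,x_n$ has generators $t^{d_1}v_1,\ldots,t^{d_p}v_p$, with $v$ primitive, $p\leq n$ and $d_i<2k$. The stabilizer $H_x$ contains $H_v$ and has the same image $G'_{\bar v}$ in $G'$. Thus it is unimodular, and $H_x=H_v(H_x\cap N)$. Since $\mathcal P_vf=0$, Lemma \ref{period} gives $\int_{[H_x]}f(sh)\,ds=0$ for all $h$. Every orbit in \eqref{schr} therefore contributes zero.

Suppose next that $\mathcal P_vf\neq0$ for some $v$ of length $p\leq n$. Choose $k$ such that $f$ factors modulo $t^{2k}$, and let $x=(v_1,\ldots,v_p,0,\ldots,0)\in V_{2k}^n$. By Lemma \ref{witt}(ii), $H_x$ and $H_v$ agree modulo $t^{2k}$. A rational point of $xH(\A)$ has the form $(v',0,\ldots,0)$, where $v'$ is primitive and has the same Gram matrix as $v$ modulo $t^{2k}$. By Lemma \ref{witt} it lies in $xH(F)$. So Lemma \ref{sep}(ii), applied to \eqref{schr}, shows that $\mathcal I_k\neq0$.

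Finally let $f=f_N$. The classical lifting to $\widetilde{\Sp}_{2a}(\A)$, evaluated at the identity, is the right side of \eqref{schr} with $V^a$ in place of $V_{2k}^n$. The same two arguments show that it is nonzero exactly when $a\geq\FO(f)$.
\end{proof}

\section{Rallis constant term formula and cuspidality}\label{s5}

\subsection{Parabolic subgroups and the main theorem}
Let $0\leq a\leq n$, and let $Z=Z_a$ be the $F$-span of $t^{-1}e_1^-,\ldots,t^{-1}e_a^-$. Put $L=Z\oplus W[[t]]$, and let $L'$ be its dual lattice. Then
\[
tL\subset L'\subset W[[t]]\subset L.
\]
The stabilizers of these $n+1$ lattices $L$ are the standard maximal parabolic subgroups of the loop group. The unipotent radical $U=U_a\subset G[[t]]$ consists of the $u$ with $L(u-1)\subset L'$ and $L'(u-1)\subset tL$. As in \cite{LZ2}, an automorphic function is \emph{cuspidal} if its constant terms along $U_0,\ldots,U_n$ vanish.

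\begin{theorem}\label{main}
Let $f$ be a cusp form on $H$ and let $\phi\in\cS'_q$.

(i) For $0\leq a\leq n$ and $g\in\widetilde G(\A\la t\ra)$,
\begin{equation}\label{ct}
\int_{[U_a]}\theta^f_\phi(ug)\,du=\int_{[G']}\sum_{z\in Z_a\otimes V}\omega(g)\phi(zh)\,f_N(h)\,dh.
\end{equation}
The right side is the classical lifting of $f_N$ to $\widetilde{\Sp}(L/L')=\widetilde{\Sp}_{2a}$ at the identity, with the restriction of $\omega(g)\phi$ as test function.

(ii) The function $\theta^f_\phi$ is cuspidal if and only if $\theta^{f_N}_\phi=0$.
\end{theorem}

The case $f=f_N$ of (i) is \cite[Theorem 4.1]{LZ2}. Combining Theorems \ref{first} and \ref{main}, we obtain the following.

\begin{corollary}\label{cor}
The space $\{\theta^f_\phi:\phi\in\cS'_q\}$ is nonzero and cuspidal if and only if $\FO(f)\leq n<\FO(f_N)$. If $f$ is a classical cusp form with first occurrence $n_0$, this space is zero for $n<n_0$, and for no $n$ does it contain a nonzero cuspidal function.
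\end{corollary}

\subsection{Vanishing of negligible terms}
Let $D\subset\WW((t))$ be an $\cO$-lattice with $D\subset D^\perp$. Let $S\subset\Sp(\WW)[[t]]$ be a pro-unipotent group with $D^\perp(s-1)\subset D$ for $s\in S$. Let $\lambda$ be a tempered distribution on some $\XX_{k,\A}$ which, as a functional of $\phi$, is invariant under $\rho(D_\A)$, under the rational translations $\rho(D^\perp)$, and under $\omega(S(\A))$. For rational $x$,
\begin{equation}\label{term}
\lambda(\rho(x)\omega(s)\phi)=\lambda(\rho(xs)\phi)
\end{equation}
depends only on the coset $x+D^\perp$. Call this coset \emph{negligible} if it contains no $\tilde x$ with
\begin{equation}\label{moment}
\la\tilde x,\tilde x\xi\ra=0\qquad\text{for all }\xi\in\Lie S.
\end{equation}
The simplest case is $D=\YY$ and $\lambda(\phi)=\phi(0)$, where \eqref{term} equals $\phi(xs)$.

\begin{lemma}\label{negl}
The sum of \eqref{term} over the $S(F)$-orbit of a negligible coset has integral zero over $[S]$, provided that sum and integral converge absolutely.
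\end{lemma}

\begin{proof}
Let $S_1=\{s\in S:xs-x\in D\}$. Since $D$ is isotropic, $\chi(s)=\la x,xs\ra$ is an additive algebraic character of $S_1$. Under left translation by $s_1\in S_1(\A)$, the function \eqref{term} is multiplied by $\psi(\frac12\chi(s_1))$. If $\chi\neq0$, we unfold the integral and apply Lemma \ref{period} to $S_1$ and the stabilizer of $x+D^\perp$. This gives zero.

It remains to show that the coset is not negligible if $\chi=0$. In that case the linear form $\xi\mapsto\la x,x\xi\ra$ depends only on $x\xi$ modulo $D$. The dual of $\WW((t))/D$ is $D^\perp$, so there is $y\in D^\perp$ with $\la x,x\xi\ra=-2\la y,x\xi\ra$ for all $\xi$. Moreover $\la x,y\xi\ra=\la y,x\xi\ra$, and $\la y,y\xi\ra=0$ because $y\xi\in D$. Hence $\tilde x=x+y$ satisfies \eqref{moment}.
\end{proof}

For $x=\sum c_i\otimes u_i\in\WW((t))$, $w\in W((t))$ and $v\in V((t))$, put
\[
x(w)=\sum\la c_i,w\ra_t\,u_i,\qquad x^*(v)=\sum(u_i,v)\,c_i.
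\]
Define the subspace
\[
J(x)=\{v\in V: t^{-1}v\in x(L')+V[[t]]\}.
\]
It depends only on $x$ modulo $L\otimes V$, and it is zero exactly when $x\in L\otimes V$. Also $J(xuh)=J(x)h(0)$ for $u\in U(F)$ and $h\in H(F)$.

\begin{lemma}\label{normal}
Suppose that $\la x,x\xi\ra=0$ for all $\xi\in\Lie U$. Then $J=J(x)$ is isotropic, and there is a primitive isotropic submodule $I\subset V[[t]]$ with reduction $J$ such that
\[
x\in W((t))\otimes_\cO I+L'\otimes V+L\otimes J^\perp.
\]
\end{lemma}

\begin{proof}
For $w\in tL$ and $w'\in L'$, the map $\xi:y\mapsto\la y,w\ra_tw'+\la y,w'\ra_tw$ lies in $\Lie U$, and $\la x,x\xi\ra=2\Res\,(x(w),x(w'))$. Therefore
\begin{equation}\label{integral}
(x(tL),x(L'))\subset\cO.
\end{equation}

We claim that there is a basis $b_i$ of $L'$, with $tL=\bigoplus t^{\epsilon_i}\cO b_i$ and $\epsilon_i\in\{0,1\}$, such that the nonzero $x(b_i)$ have the form $t^{-k_i}v_i$ for a primitive tuple $(v_i)$. Start with any basis having the first property. Choose $b_1$ in it with $x(b_1)=t^{-k_1}v_1$ of least valuation, taking $\epsilon_1=0$ if possible. Choose a complement $V'$ of $\cO v_1$ in $V[[t]]$, and subtract multiples $c_jb_1$ from the other $b_j$ so that $x(b_j)\in V'[t^{-1}]$. Then $c_j\in\cO$, and $c_j\in t\cO$ if $\epsilon_1=1$ and $\epsilon_j=0$. So the first property is preserved, and the claim follows by induction.

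Let $a_i$ be the basis of $L$ with $\la a_i,b_j\ra_t=\delta_{ij}$. Then
\[
x=\sum t^{-k_i}a_i\otimes v_i,\qquad L'=\bigoplus t^{1-\epsilon_i}\cO a_i,
\]
and \eqref{integral} says that
\begin{equation}\label{gram}
(v_i,v_j)\in t^{k_i+k_j-\min(\epsilon_i,\epsilon_j)}\cO.
\end{equation}
The space $J$ is spanned by the $\bar v_i$ with $k_i\geq1$. For these indices put $\kappa_i=k_i+1-\epsilon_i\geq1$. For two such indices the exponent in \eqref{gram} is at least $\min(\kappa_i,\kappa_j)$. By Lemma \ref{witt}(i) there are $v_i'\equiv v_i\bmod t^{\kappa_i}$ spanning an isotropic submodule $I$. Replacing $v_i$ by $v_i'$ changes $x$ by an element of $L'\otimes V$.

A term with $k_j<0$, or with $k_j=0$ and $\epsilon_j=1$, lies in $L'\otimes V$. If $k_j=\epsilon_j=0$, then \eqref{gram} gives $\bar v_j\in J^\perp$, so the term lies in $L'\otimes V+L\otimes J^\perp$.
\end{proof}

\subsection{Constant terms}
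We now prove Theorem \ref{main}(i). Replacing $\phi$ by $\omega(g)\phi$, we may take $g=1$.

Split the theta series according to $J(r)$. The terms with $J(r)=0$ are those with $r\in Z\otimes V$. For $z\in(Z\otimes V)_\A$ and $s\in U(\A)N(\A)$, the vector $zs-z$ lies in $(L'\otimes V)_\A$, which is orthogonal to $z$. Hence
\begin{equation}\label{inv}
\omega(s)\phi(z)=\phi(z).
\end{equation}
So these terms contribute the right side of \eqref{ct}.

Fix a subspace $J\neq0$ and an integer $k$. Let $\theta^{J,k}$ be the part of $\theta$ with $J(r)=J$ and $r\in t^{-k}L\otimes V$. Put $J'=J$ if $J$ is isotropic, and $J'=0$ otherwise. Let $R=N_{J'}\ltimes N$, a normal pro-unipotent subgroup of the stabilizer of $J$ in $H$. Unfold the sum over the $G'(F)$-orbit of $J$ and integrate first over $[R]$. By dominated convergence in $k$, it suffices to show that
\begin{equation}\label{goal}
\int_{[U]}\int_{[R]}\theta^{J,k}(\omega(u\nu h)\phi)\,f(\nu h)\,d\nu\,du=0\qquad\text{for each }h\in H(\A).
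\end{equation}

Put
\[
D=L'\otimes V+L\otimes J',\qquad\text{so that}\qquad D^\perp=L'\otimes V+L\otimes J'^\perp,
\]
and define
\[
\lambda(\phi)=\sum_{z\in Z\otimes(J'^\perp/J')}\int_{(Z\otimes J')_\A}\phi(z+y)\,dy.
\]
The formula for $\rho$ shows that $\lambda$ is invariant under $\rho(D_\A)$ and $\rho(D^\perp)$. It is invariant under $U(\A)N(\A)$ by \eqref{inv}. It is also invariant under $N_{J'}(\A)$, which only translates the variable $y$. Poisson summation on $Z\otimes J'$ gives
\[
\sum_{z\in Z\otimes V}\phi(z)=\sum_{x\in(L\otimes V)/D^\perp}\lambda(\rho(x)\phi),
\]
and consequently
\[
\theta^{J,k}(\phi)=\sum_{x\in(t^{-k}L\otimes V)/D^\perp,\ J(x)=J}\lambda(\rho(x)\phi).
\]
The right side is a sum of values of a partial Fourier transform of a Schwartz function on a finite dimensional space. So it converges absolutely, uniformly over the compact domain in \eqref{goal}.

Split this sum into orbits of $U(F)\times R(F)$. The orbits of cosets which are negligible for $S=U$ contribute zero, by Lemma \ref{negl}. For any other orbit, Lemma \ref{normal} shows that $J$ is isotropic, so $J'=J$. It also shows that the coset has a representative $x\in W((t))\otimes_\cO I$, where $I\neq0$ is primitive and isotropic with reduction $J$. The group $N_I$ lies in $R$ and fixes $x$. By \eqref{term}, the function
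\[
(u,\nu)\mapsto\lambda(\rho(x)\omega(u\nu h)\phi)
\]
is left invariant under $N_I(\A)$. By (C2), all right translates of its product with $f(\nu h)$ have integral zero over $[N_I]$. Unfold the contribution of the orbit, and apply Lemma \ref{period} to $N_I$ and the stabilizer of $x+D^\perp$ in $U\times R$. The contribution is zero, which proves \eqref{goal}. \qed

If $V$ is anisotropic, all cosets with $J\neq0$ are negligible. We then recover the identity
\begin{equation}\label{kernel}
\int_{[U_a]}\theta(\omega(u)\phi)\,du=\sum_{z\in Z_a\otimes V}\phi(z),
\end{equation}
which underlies \cite[Section 4]{LZ2}.

\subsection{Cuspidality}
We turn to Theorem \ref{main}(ii). By (i), the functions $\theta^f_\phi$ and $\theta^{f_N}_\phi$ have the same constant terms. So it suffices to assume that $f=f_N$ and that $\theta^f_\phi$ is cuspidal, and to prove that $\theta^f_\phi=0$. The assumption is stable under $\phi\mapsto\omega(g)\phi$, so we need only show that $\theta^f_\phi(1)=0$. We shall recover the pieces of this integral from the constant terms by Fourier inversion.

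\medskip
\noindent\emph{Step 1: classical orbital integrals.}
For $0\leq p\leq n$ and $v\in V^p$ put $z(v)=\sum_it^{-1}e_i^-\otimes v_i$ and
\[
O_v(\phi)=\int_{[G']}\sum_{v'\in vG'(F)}\phi(z(v')h)f(h)\,dh.
\]
We claim that
\begin{equation}\label{ov}
O_v(\omega(g)\phi)=0\qquad\text{for all }v\in V^p\text{ and }g\in\widetilde G(\A\la t\ra).
\end{equation}
We use induction on $p$. If $v$ is linearly dependent, then $z(v)=z(v')\gamma$ for some $v'\in V^{p-1}$ and $\gamma\in G(F)$, and the inductive hypothesis applies. Hence \eqref{ct} with $a=p$ shows that $\sum O_v(\omega(g)\phi)=0$, where the sum is over the orbits of linearly independent $v$.

Let $b$ be a symmetric $p\times p$ adelic matrix. Multiply $g$ on the left by the unipotent element $e_i^-\mapsto e_i^-+t\sum_jb_{ij}e_j^+$. This multiplies the term $O_v$ by $\psi(-\frac12\sum b_{ij}(v_i,v_j))$. By Witt's theorem, distinct orbits of independent tuples give distinct characters of $b$. This proves \eqref{ov}.

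\medskip
\noindent\emph{Step 2: reduction to standard modules.}
For $r\in\XX$, let $M(r)$ be the image of $r^*(V[[t]])$ in $W((t))/W[[t]]$. It is constant on $H(F)$-orbits, so $\theta^f_\phi(1)$ is a sum of contributions indexed by modules $M$. As in \cite{GZ2} and \cite[Lemma 5.4]{LZ2}, only special $M$ contribute.

To see this, apply Lemma \ref{negl} with $S=N$ and $D=\YY$. If $r$ is not negligible, it has a lift $x$ satisfying \eqref{moment}. Taking $\xi=t\,v\wedge v'$ with $v,v'\in V[[t]]$, we find that $\la x^*(v),x^*(v')\ra_t\in t^{-1}\cO$ for all such $v,v'$. By the theory of elementary divisors, $M(r)$ is generated by elements $t^{-k_i}a_i\in x^*(V[[t]])$, with $k_i\geq1$ and $(a_1,\ldots,a_p)$ primitive. Then $\la a_i,a_j\ra_t\in t^{k_i+k_j-1}\cO$. By Lemma \ref{witt} for $W$, we have $p\leq n$ and $M(r)=M_0\gamma$, where
\[
M_0=\bigoplus_{i=1}^p(t^{-k_i}\cO/\cO)\,e_i^-,\qquad\gamma\in G(\cO).
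\]
Only a finite jet of $\gamma$ matters, so we may take $\gamma\in G(F[t])$. Replacing $\phi$ by $\omega(\gamma)\phi$, we are reduced to showing that $M_0$ contributes zero.

\medskip
\noindent\emph{Step 3: the contribution of $M_0$ is a value of a continuous function.}
Put
\[
E=\bigoplus_itV[[t]]/t^{k_i}V[[t]],\qquad B=\bigoplus_{i\leq j}t\cO/t^{\min(k_i,k_j)}\cO.
\]
The $r$ with $M(r)=M_0$ are the elements $r(v,y)=\sum_it^{-k_i}e_i^-\otimes(v_i+y_i)$, where $v\in V^p$ is linearly independent and $y\in E$. For such $v$, define $T_v:E\to B$ by
\[
T_v(y)=\big((v_i+y_i,v_j+y_j)-(v_i,v_j)\big)_{i\leq j}.
\]
Grade $E$ and $B$ by powers of $t$. The degree $d$ part of $T_v(y)$ is $l_d(y^{(d)})$ plus a polynomial in the parts of $y$ of lower degree. Here $l_d:E^{(d)}\to B^{(d)}$ is linear, and it is surjective because $v$ is independent. Let $y\mapsto y'$ be a graded projection onto $E'=\bigoplus_d\ker l_d$. Then $y\mapsto(y',T_v(y))$ is a triangular polynomial isomorphism $E\to E'\times B$. For $h\in G'(\A)$, write $\phi(r(v,y)h)=\Psi_{v,h}(y',b)$ in these coordinates. This is a Schwartz function.

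The group $N$ acts on $E$ by $y\mapsto(v+y)\nu-v$. It preserves $T_v$ and the volume form, and it is transitive on each fiber by Lemma \ref{witt}. Unipotent groups have Tamagawa number $1$, so
\[
\int_{[N]}\sum_{y\in E}\phi(r(v,y)\nu h)\,d\nu=\sum_{b\in B}\int_{E'_\A}\Psi_{v,h}(y',b)\,dy'.
\]
The contribution of $M_0$ is therefore $\mathcal F(0)$, where
\[
\mathcal F(b_0)=\int_{[G']}f(h)\sum_v\sum_{b\in B}\int_{E'_\A}\Psi_{v,h}(y',b+b_0)\,dy'\,dh,\qquad b_0\in[B].
\]

We check that $\mathcal F$ is continuous. For fixed $v$ and $h$, the sum over $b$ is continuous in $b_0$. To dominate it, choose nonnegative Schwartz functions with $|\phi(r(v,y))|\leq\Phi(v)\prod_d\Phi_d(y^{(d)})$ for all adelic $v,y$. Write $\int_{E'_\A}=\int_{[E']}\sum_{E'}$. For a fixed point of $[E']$ and fixed $b_0$, we are summing over a set of $y$ in which each $y^{(d)}$ runs over an adelic translate of $E^{(d)}$, and the translate depends only on the parts of lower degree. The sum of $\Phi_d(y^{(d)}h)$ over any such translate is at most $C\|h\|^C$. Summing from the top degree down gives
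\[
\sum_{b\in B}\int_{E'_\A}|\Psi_{v,h}(y',b+b_0)|\,dy'\leq C\|h\|^C\Phi(vh),
\]
uniformly in $v$ and $b_0$. After summing over $v$ this has moderate growth in $h$. So $\mathcal F$ is continuous, by (C1) and dominated convergence on a Siegel set.

\medskip
\noindent\emph{Step 4: the Fourier coefficients of $\mathcal F$.}
For a character $\chi$ of $[B]$ we have
\begin{equation}\label{fc}
\int_{[B]}\mathcal F(b)\chi(b)\,db=\int_{[G']}f(h)\sum_v\int_{E_\A}\phi(r(v,y)h)\,\chi(T_v(y))\,dy\,dh.
\end{equation}
There is a symmetric matrix $\beta$, with $\beta_{ij}\in t^{\max(k_i,k_j)}F[t]$, such that
\[
\chi(T_v(y))=\psi\Big(-\tfrac12\Res\sum_{i,j}t^{-k_i-k_j}\beta_{ij}\,(v_i+y_i,v_j+y_j)\Big).
\]
Let $u_\beta\in G(F[t])$ be the unipotent element $e_i^-\mapsto e_i^-+\sum_j\beta_{ij}e_j^+$. It fixes $r(v,y)h$ modulo $\YY_\A$, and the inner integrand of \eqref{fc} equals $\omega(u_\beta)\phi(r(v,y)h)$.

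Let $\delta\in\widetilde G(\A\la t\ra)$ lie over the element which sends $e_i^\pm$ to $t^{\pm(k_i-1)}e_i^\pm$ for $i\leq p$ and fixes the other basis vectors. The defining formula of the Weil representation \cite[(2.5)]{LZ2} expresses $\omega(\delta)$ as an integral over the projection of $\YY\delta$ to $\XX$. That projection is $r(0,E)$, and at the point $z(v)h$ the phase in the formula is trivial. Thus, for a constant $c_\delta\neq0$ and every $\phi'$,
\[
\omega(\delta)\phi'(z(v)h)=c_\delta\int_{E_\A}\phi'(r(vh,y))\,dy=c_\delta\int_{E_\A}\phi'(r(v,y)h)\,dy.
\]
So \eqref{fc} equals $c_\delta^{-1}\sum O_v(\omega(\delta u_\beta)\phi)$, summed over the orbits of independent $v$. This is zero by \eqref{ov}. All Fourier coefficients of the continuous function $\mathcal F$ vanish, hence $\mathcal F(0)=0$. The proof of Theorem \ref{main} is complete. \qed

\section{Variant and examples}\label{s6}

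For a classical cusp form $f$, Liu and Zhu also consider
\[
\tilde\theta^f_\phi(g)=\int_{[G']}\theta\big(\omega(h)\omega(g)\phi\big)f(h)\,dh.
\]
For anisotropic $V$ they show that this lifting is cuspidal when $n<\FO(f)$, and that it is nonzero when $|q|$ is large \cite[Section 4.4]{LZ2}. The nonvanishing needs neither hypothesis, while the cuspidality needs both of its hypotheses.

\begin{proposition}\label{variant}
Let $f\neq0$ be a classical cusp form on $G'(\A)$, and let $n\geq1$ and $|q|>1$. Then $\{\tilde\theta^f_\phi:\phi\in\cS'_q\}$ is nonzero. It is cuspidal if and only if $V$ is anisotropic and $n<\FO(f)$.
\end{proposition}

\begin{proof}
Choose $k$ and $r\in\XX_k\cong V^{2nk}$ whose components span $V$. Its stabilizer in $G'$ is trivial, and by Witt's theorem it satisfies the orbit hypothesis of Lemma \ref{sep}(ii) for $S=G'$. Hence the lifting is nonzero. For anisotropic $V$, \eqref{kernel} shows that its constant terms are the classical liftings to $\widetilde{\Sp}_{2a}(\A)$, $a\leq n$, with test functions ranging over dense subspaces. This gives the criterion in that case.

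Let $V$ be isotropic, so that $m\geq3$. Choose a hyperbolic pair $e,e'$ and an orthogonal basis $z_1,\ldots,z_{m-2}$ of its complement. Put $z=\sum t^iz_i$ and $v=e+z-\frac12(z,z)e'$. Then $v$ is isotropic. Its coefficients span $V$, since $(z,z)$ has degree $2(m-2)>m-2$.

Let $G'_k$ be the algebraic group of $h\in G'$ such that $vh\equiv cv\bmod t^k$ for some power series $c$ with $c(0)=1$. If $h$ lies in every $G'_k$, then $vh=cv$. So $c$ is an eigenvalue of $h$, whence $c=1$ and $h=1$. The descending chain $G'_k$ stabilizes, so $G'_k=1$ for some $k$.

Let $S=U_0\times G'$, and let $r\in\XX_k$ be the class of $t^{-k}e_1^-\otimes v$. Then $S_r\subset U_0$ by the choice of $k$. For $s\in S_r$, the value $\la r,rs\ra$ does not depend on the lift of $r$ to $\WW((t))$, and so it vanishes because $(v,v)=0$. Thus $\mathcal P_rf=f\neq0$. Torsors under unipotent groups are trivial, so $rS(\A)\cap\XX_k=rS(F)$. By Lemma \ref{sep}, the constant term along $U_0$ is nonzero for some $\phi$.
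\end{proof}

Our first example gives cusp forms whose level does not depend on $q$.

\begin{ex}
Let $V$ be anisotropic with $m\geq2$, and let $n\geq1$. Let $\varphi$ be the Gaussian times the characteristic function of the integral points for some lattice in $\WW$. For $\phi=(qt)\cdot\varphi$ put
\[
\Xi_q(g)=\theta(\omega(g)\phi)-\int_{[N]}\theta(\omega(\nu)\omega(g)\phi)\,d\nu.
\]
We claim that \emph{$\Xi_q$ is a nonzero cusp form for every $|q|>1$}. It is cuspidal by \eqref{inv} and \eqref{kernel}.

To see that it is nonzero, integrate it over $[S]$, where $S$ is the kernel of reduction modulo $t^2$ on $G[[t]]$. Suppose that $r$ has a pole of exact order $k\geq2$, with leading coefficient $r_k$. Choose $w\in W$ with $r_k(w)\neq0$, and let $\xi:y\mapsto t^{2k-1}\la y,w\ra_tw$. Every lift $\tilde r$ of $r$ satisfies $\la\tilde r,\tilde r\xi\ra=(r_k(w),r_k(w))\neq0$. So $r$ is negligible for $S$, and by Lemma \ref{negl} only $\XX_1$ contributes. We obtain
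\[
\int_{[S]}\Xi_q(u)\,du=\sum_r\phi(r),
\]
where $r$ runs over the elements of $\XX_1$ for which the character $\nu\mapsto\la r,r\nu\ra$ of $N$ is nonzero. All terms are nonnegative. The term $r=t^{-1}(e_1^+\otimes u'+e_1^-\otimes u'')$ occurs whenever $u',u''$ are independent, and it is positive after scaling $u',u''$. This proves the claim.

Now take $F=\mathbb Q$, the standard $\psi$, a real $q>1$, and the lattice $\mathbb Z^{2n}\otimes E_8$. For every prime $p$, the function $\varphi_p$ is fixed by the root elements of $G$ with parameter in $\mathbb Z_p[[t]]$, because $E_8$ is even. It is fixed up to a scalar by the diagonal powers of $t$, which act by partial Fourier transforms, because $E_8$ is unimodular. By conjugation it is fixed by all root elements with parameter in $\mathbb Z_p((t))$, and these generate the ``maximal compact'' subgroup $K_p$ of \cite[Section 2.2]{GZ2}. Thus $\Xi_q$ is a nonzero cusp form of level one, for all $n\geq1$ and all $q>1$.
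\end{ex}

The second example attaches nonzero loop cusp forms to every nonzero classical cusp form, on a space which may be isotropic.

\begin{ex}
Let $f_0\neq0$ be a classical cusp form on $\Or(V_0)$ with first occurrence $p_0$. Let $V=V_1\oplus V_0$, where $V_1$ is an anisotropic plane. We construct a cusp form $f$ on $H$ with
\[
f_N=0,\qquad\FO(f)=p_0+1.
\]
By Corollary \ref{cor}, its lifting is nonzero and cuspidal exactly when $n>p_0$. For $V_0=0$ this covers every $n\geq 1$.

Fix $0\neq\xi\in\Lie\Or(V_1)$. Its centralizer is $G'_\xi=\mathrm{SO}(V_1)\times\Or(V_0)$, to which we pull back $f_0$. For $\alpha\in C_c(G'(\A))$ put
\[
\eta(h)=\int_{G'_\xi(\A)}f_0(s)\alpha(s^{-1}h)\,ds.
\]
For fixed $h$, the function $s\mapsto\eta(sh)$ on $\Or(V_0)(\A)$ is a compactly supported average of right translates of $f_0$. Choose $\alpha$ and an independent tuple $u\in V_0^{p_0}$ with $\int_{[\Or(V_0)_u]}\eta\neq0$. Define $f$ on $G'(\A[t]/t^2)$ by
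\[
f\big((1+tX)h\big)=\sum_{\gamma\in G'_\xi(F)\backslash G'(F)}\psi\big(\tr(\gamma^{-1}\xi\gamma X)\big)\,\eta(\gamma h),\qquad h\in G'(\A).
\]
The sum is dominated by $\int_{[G'_\xi]}|f_0(s)|\sum_{\gamma\in G'(F)}|\alpha(s^{-1}\gamma h)|\,ds$. The inner sum here is $O(e^{C\sigma(h)})$, and it vanishes unless $\sigma(s)\geq\sigma(h)-C$. So $f$ is continuous and satisfies (C1). Clearly $f_N=0$.

To check (C2), let $I=J[[t]]$. Integration over $[N_I\cap N]$ leaves the $\gamma$ for which $J\gamma^{-1}$ is $\xi$-stable. Since $\xi^2$ is a nonzero multiple of the projection to the anisotropic space $V_1$, this forces $J\gamma^{-1}\subset V_0$. The remaining integral over $[N_J]$ unfolds to integrals of constant terms of $\eta$ along unipotent radicals of $\Or(V_0)$, and these vanish.

Next we show that $\FO(f)\leq p_0+1$. Let $n=p_0+1$, let $u',u''$ be a basis of $V_1$, and put
\[
r=t^{-1}\Big(e_1^+\otimes u'+e_1^-\otimes u''+\sum_{j=1}^{p_0}e_{j+1}^-\otimes u_j\Big).
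\]
Then $H_r=\Or(V_0)_u\ltimes N$ and $\frac12\la r,r(1+tX)\ra=(u',u''X)$. Scale $u'$ so that this equals $-\tr(\xi X)$. Then $\mathcal P_rf(1)=\int_{[\Or(V_0)_u]}\eta\neq0$. By Witt's theorem and Lemma \ref{sep} the lifting is nonzero, and Theorem \ref{first} gives the inequality.

Conversely, suppose that $\mathcal P_vf\neq0$ for a primitive $v$ of length $p$, and let $E$ be the span of $\bar v$. Integration over $[H_v\cap N]$ leaves the conjugates of $\xi$ which are orthogonal to $\wedge^2E^\perp$. Some $H_v(F)$-orbit of them contributes, and after moving $v$ by $G'(F)$ we may assume it is the orbit of $\xi$. Then $E^\perp$ does not project onto $V_1$, so $E\cap V_1\neq0$. We may assume that $\bar v_1\in V_1$. The projection $E_0$ of $E$ to $V_0$ then has dimension at most $p-1$.

The stabilizer of $\xi$ in $H_v$ reduces onto the pointwise stabilizer $\Or(V_0)_{E_0}$. Let $(1+tX)h_0$ be one of its elements modulo $t^2$, and write $v_1=\bar v_1+tv_1'+\cdots$. Then $\bar v_1X=v_1'(h_0^{-1}-1)$ lies in $V_0$. Hence $\tr(\xi X)$, which is a multiple of $(\bar v_1X,\bar v_1\xi)$, is zero. So the contribution of the orbit unfolds to an integral of periods of translates of $f_0$ over $[\Or(V_0)_{E_0}]$. One of these periods is nonzero, and therefore $p-1\geq p_0$.
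\end{ex}

\end{document}
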